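# The distance to the cube and to $\ell_q^n$ for $0<p<1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notation.

All spaces are real and $0<p<1$. A $p$-norm is a positive definite, absolutely homogeneous function satisfying $\|x+y\|^p\le\|x\|^p+\|y\|^p$. We write $\mathcal M_n^p$ for the family of $p$-normed spaces of dimension $n$, $B_X$ for the unit ball of $X$, and $d$ for the Banach–Mazur distance. The *radius* of $\mathcal M_n^p$ about one of its members $Y$ is
$$R_p(Y)=\sup\{d(X,Y): X\in\mathcal M_n^p\}.$$

The Euclidean norm is $|\cdot|$, the unit ball of $\ell_q^n$ is $B_q^n$, and $g$ is a standard Gaussian vector. We put $w(K)=\mathbb E\sup_{x\in K}\langle g,x\rangle$, and $T_2(Y)$ is the Gaussian type 2 constant of $Y$. In the proofs
$$v=1/p,\qquad u=1/q,$$
and $n$ is large. The letters $C,c$ denote positive constants depending at most on $p$ and $q$. **The notation $A\lesssim B$ means $A\le C(\log n)^C B$**, and $A\approx B$ means $A\lesssim B\lesssim A$.

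Peck [Pe] (see also [Di]) proved that every $X\in\mathcal M_n^p$ satisfies
$$\operatorname{conv}B_X\subseteq n^{1/p-1}B_X,\qquad d(X,\ell_2^n)\le n^{1/p-1/2}.\tag{1}$$
Bastero, Bernués and Peña [BBP] extended Gluskin's theorem [Gl] by showing that the diameter of $\mathcal M_n^p$ has order $n^{2/p-1}$. By the triangle inequality,
$$R_p(Y)\ge c\,n^{1/p-1/2}\qquad\text{for every }Y\in\mathcal M_n^p.\tag{2}$$
So Euclidean space is a centre of $\mathcal M_n^p$, up to a constant. We ask how well the other classical spaces approximate an arbitrary $p$-normed space.

For normed spaces the main case is Pełczyński's problem on the distance to the cube. Szarek [Sz1] showed that the cube is not a centre, and Tikhomirov [Ti] that it fails to be one by a power of $n$. After the upper bounds of [BS] and [Gi], among others, Friedland, Naor and Youssef [FNY] obtained $Cn^{2/3}$. Friedland [Fr] then showed that the exponent $2/3$ is the right one.

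For $p<1$, these results and (1) give $R_p(\ell_\infty^n)\le Cn^{1/p-1/3}$, and Auerbach's lemma gives $R_p(\ell_p^n)\le n^{1/p}$. As far as we know, the exponent of $R_p(\ell_q^n)$ had not been determined for any $p<1$ and $q\ne2$. We prove two theorems.

**Theorem 1.** *Let $0<p\le1/2$. For every $X\in\mathcal M_n^p$ and every $n$-dimensional normed space $Y$,*
$$d(X,Y)\lesssim T_2(Y)\,n^{1/p-1/2}.$$
*In particular, $R_p(\ell_q^n)\approx n^{1/p-1/2}$ for $2\le q\le\infty$.*

**Theorem 2.** *Let $0<p<1$, $p\le q\le2$ and $s=\min(q,1)$. Then*
$$R_p(\ell_q^n)\approx n^{\alpha},\qquad \alpha=\frac1p-\frac12+\frac{1/q-1/2}{2/p+2/s-1}.$$
*In particular, $R_p(\ell_p^n)\approx n^{\frac1p-\frac1{4-p}}$ and $R_p(\ell_1^n)\approx n^{\frac1p-\frac1{2+p}}$.*

The first theorem reverses the answer known in the convex case. For $p\le1/2$ the cube is a centre, up to logarithms, and John's theorem in the form (1) holds with parallelepipeds in place of ellipsoids.

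Together, the theorems give the exponent for every $q\in[p,\infty]$ when $p\le1/2$. There are three regimes, separated by $q=1$ and $q=2$, and $\ell_q^n$ is a centre up to logarithms exactly when $q\ge2$. In particular the cube and the cross-polytope, whose radii coincide by duality in the convex case, have radii of different polynomial orders.

Theorem 1 rests on a decomposition of a $p$-convex body into few nearly convex pieces (Proposition 3). The closest precedents of Theorem 2 are [FNY] and [Fr], which treat $p=q=1$. Each section indicates the ideas it borrows.

## 2. The distance to the cube for $p\le1/2$.

We use three classical results. In the first two, $\|\cdot\|$ is any norm on $\mathbb R^n$.

* *Pisier's $K$-convexity estimate* ([Pi], Ch. 2). If $y=y(g)$ is a random vector and $\Sigma=\mathbb E\,yg^T$, then $\mathbb E\|\Sigma g\|\le C\log n\,(\mathbb E\|y\|^2)^{1/2}$.
* *Banaszczyk's theorem* [Ba]. Every finite family $x_i\in B_2^n$ admits signs with $\|\sum\pm x_i\|\le C\,\mathbb E\|g\|$.
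* *Sudakov's inequality* ([Pi], Ch. 5). A bounded set $A$ is covered by $\exp(Cw(A)^2/r^2)$ Euclidean balls of radius $r$.

By (1), convexifying the whole unit ball costs a factor $n^{v-1}$. We show that the cost drops if the ball is first cut into pieces.

**Proposition 3.** *Let $K$ be the unit ball of a $p$-norm on $\mathbb R^n$ and let $1\le k\le n/2$. There is a symmetric convex body $L\subseteq\lambda K$, with $\lambda\lesssim(n/\sqrt k)^{v-1}$, such that $K$ is covered by $N$ translates of $L$, where $\log N\lesssim k$.*

**Proof:** By (1) we may assume $n^{1/2-v}B_2^n\subseteq K\subseteq B_2^n$.

*Step 1. Choice of a position.* We use a localized version of the $\ell$-position of Lewis, Figiel and Tomczak-Jaegermann. Put $\beta=k/n$ and $\varepsilon=n^{-v}$. For $T\in GL(n)$ define
$$\phi(T)=\mathbb E\max_{x\in TK}\Big(\langle g,x\rangle-\frac{|x|^2}2\Big)\ge0,$$
$$F(T)=\beta\log|\det T|-\tfrac12\log\det(I+\varepsilon^2TT^T)-\phi(T).$$
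A singular value $\sigma$ of $T$ contributes to the first two terms of $F$ the amount
$$\beta\log\sigma-\tfrac12\log(1+\varepsilon^2\sigma^2)\le\beta\log(1/\varepsilon)-\tfrac12\log_+(\varepsilon\sigma).$$
The left side tends to $-\infty$ as $\sigma\to0$ or $\sigma\to\infty$. Hence $F$ attains its maximum, at $T$ say. Since $F(I/\sqrt n)\ge-\frac k2\log n-2$, the singular values $\sigma_i$ of $T$ satisfy
$$\phi(T)+\tfrac12\sum_i\log_+(\varepsilon\sigma_i)\le h:=(v+\tfrac12)k\log n+2.\tag{3}$$

Let $K'=TK$. The maximum defining $\phi(T)$ is attained at the point $x=x(g)$ of $K'$ nearest to $g$, which is unique for almost every $g$. So for every matrix $H$, the derivative of $\tau\mapsto\phi((I+\tau H)T)$ at $0$ is $\mathbb E\langle g-x,Hx\rangle$. Writing $E=\varepsilon^2TT^T(I+\varepsilon^2TT^T)^{-1}$, the stationarity of $F$ reads
$$\beta I=E+\mathbb E\,x(g-x)^T.\tag{4}$$
Since $K'$ is star-shaped, $\langle g-x,x\rangle\ge0$. It follows that $\operatorname{tr}E\le k$ and $\mathbb E|x|^2\le2\phi(T)\le2h$.

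*Step 2. The convex body.* Let $A=K'\cap\sqrt hB_2^n$ and $L=\operatorname{conv}A$. Then $\|z\|_L^2\le\|z\|_{K'}^2+|z|^2/h$ for all $z$, so $\mathbb E\|x\|_L^2\le3$.

We also have $\|T^{-1}E\|\le\varepsilon$, whence $\|Eg\|_{K'}\le n^{v-1/2}\varepsilon|g|=|g|/\sqrt n$. Moreover $\mathbb E|Eg|^2\le\operatorname{tr}E\le h$. Thus $\mathbb E\|Eg\|_L^2\le2$.

By (4), the vector $y=x+Eg$ satisfies
$$\Sigma:=\mathbb E\,yg^T=\beta I+\mathbb E\,xx^T\succeq\beta I.$$
Pisier's estimate gives $\beta\,\mathbb E\|g\|_L\le\mathbb E\|\Sigma g\|_L\le C\log n$. By Banaszczyk's theorem, every finite family of points of $A$ has a signed sum in $\Delta L$, where
$$\Delta=C\sqrt h\,\beta^{-1}\log n\lesssim n/\sqrt k.$$

We now use the halving argument of [GK] and [KL]. Let $A_m$ be the set of averages of $m$ points of $A$. Given $2m$ points, choose signs as above, keep the smaller sign class, and complete it with zeros. This shows $A_{2m}\subseteq A_m+\frac\Delta{2m}L$. Since $\bigcup_jA_{2^jm}$ is dense in $L$, we get $L\subseteq A_m+\frac\Delta mL$.

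Take $m=\lceil2\Delta\rceil$. Then $\lambda=\max_{z\in L}\|z\|_{K'}$ satisfies $\lambda^p\le m^{1-p}+2^{-p}\lambda^p$. Hence $\lambda\le Cm^{v-1}\lesssim(n/\sqrt k)^{v-1}$.

*Step 3. The covering.* By (3), at most $2h$ semiaxes of $TB_2^n$ exceed $e/\varepsilon$, and the product of the corresponding numbers $\varepsilon\sigma_i$ is at most $e^{2h}$. Comparing volumes in the span of these axes, we cover $TB_2^n$, and hence $K'$, by $e^{Ch}$ balls of radius $4/\varepsilon$.

Next, $w(A)\le\phi(T)+h/2\le2h$. By star-shapedness, $w(K'\cap rB_2^n)\le2r\sqrt h$ for $r\ge\sqrt h$. A subset of $K'$ of diameter at most $r$ lies in a translate of $2^v(K'\cap rB_2^n)$. For $r\ge\sqrt h$, Sudakov's inequality therefore splits it into $e^{Ch}$ sets of diameter at most $r/2$.

After $C\log n$ such steps, $K'$ is split into $e^{Ch\log n}$ sets of diameter at most $\sqrt h$. Each lies in a translate of $2^vL$. The body $2^vT^{-1}L$ has the required properties. ∎

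By (1), $K$ has a position in which it contains $B_2^n$ and has radius at most $n^{v-1/2}$. For $p\le1/2$ we can replace the radius by the Gaussian width, which in general may be $\sqrt n$ times larger.

**Proposition 4.** *The unit ball of any $p$-norm on $\mathbb R^n$ has a linear image $K$ such that*
$$B_2^n\subseteq K,\qquad w(K)\lesssim\max\{n^{v-1/2},\,n^{(v+1)/2}\}.$$

**Proof:** Let $K$ be the ball, and choose $m$ with $n/4<2^m\le n/2$. For $1\le i\le m$ let $L_i,\lambda_i,N_i$ be given by Proposition 3 with $k=2^i$. Put $L_0=\operatorname{conv}K$, $\lambda_0=n^{v-1}$ and $N_0=1$. The convex body $D=\sum_i\lambda_i^{-1}L_i$ lies in $(m+1)^vK$. By John's theorem we may assume $B_2^n\subseteq D\subseteq\sqrt nB_2^n$. Then $L_i\subseteq\lambda_i\sqrt nB_2^n$.

For $x\in K$ put $x_0=0$, and for $i\ge1$ choose a centre $x_i$ of the $i$-th covering with $x-x_i\in L_i$. The difference $x_i-x_{i-1}$ takes at most $N_iN_{i-1}$ values, and its length is at most $(\lambda_i+\lambda_{i-1})\sqrt n$. The decomposition $x=\sum_{i=1}^m(x_i-x_{i-1})+(x-x_m)$ gives
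$$w(K)\le\sum_{i=1}^m(\lambda_i+\lambda_{i-1})\sqrt{2n\log(N_iN_{i-1})}+\lambda_mn\lesssim n^{v-1/2}\sum_{i=0}^m2^{i(2-v)/2}.$$
It remains to dilate $K$ by $(m+1)^v$. ∎

**Proof of Theorem 1:** Put $K=B_X$ in the position of Proposition 4. Since $v\ge2$, we have $w(K)\lesssim n^{v-1/2}$. The Euclidean radius of $K$ is at most $Cw(K)$.

Place $B_Y$ so that $B_2^n$ is its circumscribed ellipsoid of minimal volume. Then $\|\cdot\|_Y\le\sqrt n|\cdot|$. John's decomposition $I=\sum c_jy_jy_j^T$, with $\|y_j\|_Y=1$ and $\sum c_j=n$, gives $\mathbb E\|g\|_Y\le T_2(Y)\sqrt n$.

As in [DMT], let $U$ be a random orthogonal matrix. We have $\|U^{-1}:Y\to X\|\le1$. Chevet's inequality for orthogonal matrices ([TJ], §43), applied to $\operatorname{conv}K$, gives
$$\mathbb E\|U:X\to Y\|\le\frac C{\sqrt n}\Big(w(K)\sqrt n+\max_{x\in K}|x|\cdot\mathbb E\|g\|_Y\Big)\le C\,T_2(Y)\,w(K).$$
This proves the first assertion. The second follows from (2) and the bound $T_2(\ell_q^n)\le C\sqrt{\log n}$ for $q\ge2$. ∎

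## 3. The upper estimate for $\ell_q^n$, $q<2$.

The case $q=2$ of Theorem 2 is contained in (1) and (2). From now on $p\le q<2$, and we put
$$\kappa=\frac{v+1/s-u}{v+1/s-1/2}.\tag{5}$$
Then $1/2<\kappa<1$ and $\alpha=v-\kappa/2$.

We begin by maximizing a determinant and exchanging vectors, as in [FNY]. The correction made there to every basis vector is too expensive when $p<1$, so we confine it to a small set of coordinates. We need two results.

* ([MNT]) If every minor of an $m$-rowed matrix has modulus at most $1$, its columns lie in an ellipsoid $MB_2^m$, where $M\succeq0$ has rows of length at most $C\log m$. By compactness, infinitely many columns are allowed.
* (Matrix Chernoff bounds, [Tr]) Let $W$ be a sum of independent positive semidefinite matrices of order at most $2n$ and norm at most $\Lambda$. With probability at least $1-1/n$, $\|W\|\le C(\|\mathbb EW\|+\Lambda\log n)$. If $\mathbb EW=I$ and $\Lambda\le c/\log n$, then $W\succeq I/2$ with probability at least $1-1/n$.

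**Proposition 5.** *Let $X\in\mathcal M_n^p$ and let $r$ be an integer with $\sqrt n\le r\le n/5$. There is an isomorphism $T:\mathbb R^{n-r}\oplus\mathbb R^r\to X$ such that*
$$\|T(a,b)\|\le C\big(\|a\|_p+r^{v-1/2}|b|\big),\qquad \sqrt{r/n}\,|a|+|b|\lesssim\|T(a,b)\|.$$

**Proof:** Let $\lambda_0=C\log n$ with $C$ large, $k=\lfloor r/(4\lambda_0)\rfloor$ and $m=n+k$. Choose an $n\times m$ matrix $\Gamma$, with columns $x_j\in K=B_X$, that maximizes $\det\Gamma\Gamma^T$. After a change of coordinates, $\Gamma\Gamma^T=I$. Then $P=I-\Gamma^T\Gamma$ is the orthogonal projection onto the $k$-dimensional space $\mathcal N=\ker\Gamma$.

Put $R=1+\max_K|x|^2$. Replacing $x_j$ by $x\in K$ gives
$$(1-|x_j|^2)(1+|x|^2)+\langle x,x_j\rangle^2\le1.$$
Thus $P_{jj}\le1/R$, and summing over $j$ gives $R\le m/k$.

More generally, replace the columns indexed by a set $J$ by a matrix $X'$ with columns in $K$, and call the result $\Gamma'$. By the Cauchy–Binet formula,
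$$|\det(P_{JJ}+\Gamma_J^TX')|=|\det\Gamma'\Gamma^T|\le(\det\Gamma'\Gamma'^T)^{1/2}\le1.$$
Change the signs of the columns of $X'$ and average the first determinant against the product of the signs. This yields $|\det\Gamma_J^TX'|\le1$. By [MNT], $\Gamma^TK\subseteq MB_2^m$ with $M$ as above.

Also $\Gamma^TK\subseteq\sqrt RB_2^m$. Let $M_0$ be obtained from $M$ by truncating its eigenvalues at $\sqrt R$. Then
$$\Gamma^TK\subseteq\sqrt2M_0B_2^m,\qquad M_0^2\preceq RI,\qquad|M_0e_j|\le C\log n.$$

Let $S(\lambda)$ be a random set, increasing in $\lambda$, which contains each $j$ independently with probability
$$\pi_j(\lambda)=\min\{1,\lambda(P_{jj}+k/m)\}\le2\lambda/R.$$
With high probability $|S(\lambda_0)|\le r$ and $|S(20\lambda_0)|\ge2r$. Apply the lower Chernoff bound on $\mathcal N$ to
$$\sum_{j\in S(\lambda_0)}\pi_j(\lambda_0)^{-1}(Pe_j)(Pe_j)^T.$$
Here the terms with $\pi_j=1$ are deterministic and can be subdivided, and the other terms have norm at most $1/\lambda_0$. Apply the upper bound to $\sum_{j\in S(20\lambda_0)}(M_0e_j)(M_0e_j)^T$.

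Fix an outcome for which all these estimates hold, and choose $S$ between the two random sets with $|S|=r+k$. Then
$$|\nu|^2\le\frac{2m}k|\nu_S|^2\quad(\nu\in\mathcal N),\qquad|(\Gamma^Tx)_S|\lesssim1\quad(x\in K).\tag{6}$$

Let $F$ be the orthogonal complement in $\mathbb R^S$ of $\{\nu_S:\nu\in\mathcal N\}$. It has dimension $r$, and $|S^c|=n-r$. Define $T(a,b)=\Gamma(a+b)$ for $a\in\mathbb R^{S^c}$ and $b\in F$. The first assertion follows from Hölder's inequality.

Given $x\in K$, choose $\nu\in\mathcal N$ such that $b=(\Gamma^Tx-\nu)_S\in F$, and put $a=(\Gamma^Tx-\nu)_{S^c}$. Then $T(a,b)=x$, so $T$ is onto and hence bijective. By (6), $|b|\lesssim1$ and $|\nu_S|\lesssim1$. Therefore $|a|\le\sqrt R+|\nu|\lesssim\sqrt{n/r}$. ∎

For $q>1$ we also have to split a Euclidean summand off $\ell_q^n$.

**Lemma 6.** *Let $1<q<2$. There are an integer $r\approx n^\kappa$ and an isomorphism $(J_1,J_2):\mathbb R^n\to\mathbb R^{n-r}\oplus\mathbb R^r$ such that*
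$$\|J_1\xi\|_1\lesssim\|\xi\|_1,\qquad|J_2\xi|\lesssim\sqrt{r/n}\,\|\xi\|_q,\qquad|\xi|\lesssim|J_1\xi|+|J_2\xi|.$$

**Proof:** We construct a small model and take tensor powers. Let $\Delta$ be a large power of $\log n$. Put $d=\lceil\Delta^\kappa\rceil$, $b=\lceil\Delta^{1-\kappa}\rceil$ and $D=bd$. Let $E=[I_d,\dots,I_d]:\mathbb R^D\to\mathbb R^d$. Then
$$EE^T=bI,\qquad\|E\|_{1\to1}=1,\qquad\|E\|_{q\to2}\le b^{1-u}.$$

Let $Q$ be the orthogonal projection onto a random $d$-dimensional subspace of $\ker E$. Then $\mathbb EQ\preceq I/(b-1)$. By the Johnson–Lindenstrauss concentration estimate and polarization, we can fix $Q$ so that all entries of $Q-\mathbb EQ$ have modulus at most $C\sqrt{d\log D}/D$. Since $\|Q-\mathbb EQ\|_{2\to2}\le1$, the Riesz–Thorin theorem gives, for $\|\xi\|_q\le1$,
$$|Q\xi|^2\le\frac1{b-1}+\Big(\frac{C\sqrt{d\log D}}D\Big)^{2u-1}\le\frac{1+\Delta^{-c}}b.$$
The last step uses $(1-\kappa)(2-2u)<\kappa(u-\frac12)$, which by (5) amounts to $u+v>1$.

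Let $V_1$ be an isometry of $\mathbb R^d$ onto the range of $Q$, and put $V=\sqrt{1-1/b}\,V_1+E^T/b$. Since $u>1/2$,
$$V^TV=I,\qquad EV=I,\qquad\|V^T\|_{q\to2}\le b^{-1/2}(1+\Delta^{-c}).$$
Let $W$ be an isometry of $\mathbb R^{D-d}$ onto the orthogonal complement of the range of $V$.

Choose $m$ with $D^m\le n<D^{m+1}$. For $\Delta$ large enough, $(1+\Delta^{-c})^m\le2$ and $r=d^m\approx n^\kappa$. For $\xi\in(\mathbb R^D)^{\otimes m}$ define
$$J_2\xi=(V^T)^{\otimes m}\xi,\qquad J_1\xi=(y_j)_{j=1}^m,\qquad y_j=\big(E^{\otimes(j-1)}\otimes W^T\otimes I^{\otimes(m-j)}\big)\xi.$$
The vector $J_1\xi$ has $D^m-d^m$ coordinates, and $\|y_j\|_1\le\sqrt D\|\xi\|_1$. This proves the first estimate. By Minkowski's inequality the norm from $\ell_q$ to $\ell_2$ is submultiplicative under tensor products. This proves the second.

For the third, let $\xi_j=(E^{\otimes j}\otimes I^{\otimes(m-j)})\xi$. Use the identity $I=VE+(I-VE)WW^T$ in the $j$-th factor. It shows that $\xi_{j-1}$ is within $2\sqrt b\,|y_j|$ of the vector obtained by applying $V$ to the $j$-th factor of $\xi_j$. Since $V$ is an isometry, $\xi$ is within $2\sqrt b\sum|y_j|$ of the range of $V^{\otimes m}$. The projection of $\xi$ onto that range has length $|J_2\xi|$, and the third estimate follows.

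The remaining $n-D^m$ coordinates are appended to $J_1$ unchanged. ∎

**Proof of Theorem 2, upper estimate:** Let $q\le1$, let $r=\lceil n^\kappa\rceil$, and take $T$ from Proposition 5. The map $(a,b)\mapsto T(n^{u-v}a,r^{1/2-v}b)$ from $\ell_q^n$ to $X$ has norm at most $C$. Its inverse has norm
$$\lesssim n^{v-u}\,n^{u-1/2}\sqrt{n/r}+r^{v-1/2}\,r^{u-1/2}\approx n^{v-\kappa/2}.$$

Let $1<q<2$, take $r$ from Lemma 6, and consider $\xi\mapsto T(J_1\xi,\sqrt{r/n}\,J_2\xi)$. Its norm from $\ell_q^n$ to $X$ is
$$\lesssim n^{v-u}+r^{v+1/2}/n\approx n^{v-u}.$$
Its inverse has norm $\lesssim\sqrt{n/r}$ into $\ell_2^n$, and hence $\lesssim n^u/\sqrt r$ into $\ell_q^n$. The product is $\lesssim n^{v-\kappa/2}$. ∎

## 4. The lower estimate for $\ell_q^n$, $q<2$.

The extremal space is a Gaussian version of the one in [BBP]. Let $G$ be an $n\times2n$ standard Gaussian matrix with columns $g_j$, and let $X$ have unit ball $GB_p^{2n}$. As in [Fr], we study the lengths of the vectors dual to an inscribed basis and use a variational principle to reach a sparse configuration. Our source of sparsity is the strict concavity of $|x|^t$ for $t<1$.

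Put $k=\lceil n^\kappa\rceil$. We write $\sigma_l(Z)$ for the $l$-th *smallest* singular value of $Z$. For a $2n\times n$ matrix $B$ with columns $b_i$, let $M(B)$ be its number of nonzero entries. With $Z=GB$ and $z_i=Gb_i$, put
$$\Phi(B)=\operatorname{tr}(I+ZZ^T)^{-1},\qquad H_i=I+ZZ^T-z_iz_i^T,\qquad h_j(B)=\max_i\langle H_i^{-1}g_j,g_j\rangle.$$
By interlacing, a perturbation of $B$ of rank $l$ changes $\Phi$ by at most $l$.

We use Szarek's theorem [Sz2]: if $\Gamma$ is an $m\times m$ standard Gaussian matrix and $l\le m/2$, then
$$cl/\sqrt m\le\sigma_l(\Gamma)\le Cl/\sqrt m$$
with probability at least $1-Ce^{-cl^2}$.

**Lemma 7.** *With probability tending to $1$, the following hold simultaneously for all $B$ with entries of modulus at most $n^{3v}$.*

i) *$c\sqrt n|y|\le|G^Ty|\le3\sqrt n|y|$ for all $y$. Also $\|x\|_p\ge cn^{v-1/2}|x|$ on $\ker G$ and on the range of $G^T$.*

ii) *If $|J|=k$, then $\sum_{j\in J}h_j(B)\le C\big(k\Phi(B)+k^2+M(B)\log n\big)$.*

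iii) *If $M(B)\le k^2/\log^2n$, then $\sigma_{9k}(GB)\le C\frac kn\,\sigma_{\lfloor n/4\rfloor}(GB)+\frac12$.*

**Proof:** Part i) combines the standard bounds on extreme singular values with Kashin's theorem ([Pi], Ch. 6), extended from $\ell_1$ to $\ell_p$ by Hölder's inequality.

When i) holds, $\Phi$, $h_j$ and $\sigma_l(GB)$ are Lipschitz in $B$ with constants polynomial in $n$. So it suffices to treat matrices with entries in a grid $n^{-C}\mathbb Z$; the rounding accounts for the term $\frac12$ in iii). There are at most $e^{CM\log n}$ such matrices with $M$ nonzero entries.

ii) Fix $B$, $J$ and indices $i(j)$ for $j\in J$. Let $Q$ be the orthogonal projection of $\mathbb R^n$ whose kernel is spanned by the rows of $B$ indexed by $J$ and by the vectors $e_{i(j)}$. Then $H=I+ZQZ^T$ is independent of $(g_j)_{j\in J}$, and
$$I\preceq H\preceq H_{i(j)},\qquad\operatorname{tr}H^{-1}\le\Phi(B)+2k.$$
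The usual tail bound for Gaussian quadratic forms gives
$$\sum_{j\in J}\langle H^{-1}g_j,g_j\rangle\le2k\operatorname{tr}H^{-1}+4x$$
with probability at least $1-e^{-x}$. Take $x=k^2+C'M(B)\log n$ with $C'$ large. A union bound over the grid matrices and the at most $(2n^2)^k$ choices of $J$ and $i(\cdot)$ proves ii).

iii) For fixed $B$, the matrix $GB$ has the singular values of $\Gamma D$, where $\Gamma$ is an $n\times n$ standard Gaussian matrix and $D=\operatorname{diag}(\sigma_l(B))$. Put $m=\lfloor n/8\rfloor$ and $\tau=\sigma_m(B)$. Then
$$\sigma_{2m}(\Gamma D)\ge\tau\,\sigma_m(\Gamma).$$
Project the first $m$ columns of $\Gamma$ onto the orthogonal complement of the other columns. This gives an $m\times m$ standard Gaussian matrix $\Gamma_0$. For $x\in\mathbb R^m$ there is $x'$, depending linearly on $x$, with $\Gamma(x,x')=\Gamma_0x$. Since $|D^{-1}(x,x')|\ge|x|/\tau$,
$$\sigma_{9k}(\Gamma D)\le\tau\,\sigma_{9k}(\Gamma_0).$$
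For singular $D$ this follows by continuity.

Szarek's theorem now gives $\sigma_{9k}(GB)\le C(k/n)\sigma_{2m}(GB)$ outside an event of probability $Ce^{-ck^2}$. There are only $e^{o(k^2)}$ grid matrices to consider. ∎

We fix $G$ as in Lemma 7, and put
$$t=\min\{q,\,1-1/\log n\},\qquad\gamma=\frac t{2-t}<1,\qquad\Delta=\frac n{k\log n}.$$
Observe that $t+t\gamma=2\gamma$ and $n^{1/t}\le Cn^{1/s}$.

**Proposition 8.** *There do not exist a $2n\times n$ matrix $B$, positive numbers $r_i\ge\|b_i\|_t$, a subspace $F$ with $\dim F\le n/8$, and a set $\mathcal I$ of at least $n/2$ indices such that*
$$\Phi(B)\le2k,\qquad\Sigma:=\sum_ir_i^{2\gamma}\le\frac{k^{2-\gamma}}{\log^4n},\qquad\operatorname{dist}(Gb_i,F)\le\Delta\quad(i\in\mathcal I).$$

**Proof:** Suppose they exist. For $J\subseteq\{1,\dots,2n\}$, let $P_J$ be the orthogonal projection with kernel $F+\operatorname{span}\{g_j:j\in J\}$. Put $\pi_i=kr_i^{2\gamma}/\Sigma$ and
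$$N_i(b,J)=\frac{\|b\|_t^t}{r_i^t}+\mathbf 1_{i\in\mathcal I}\frac{|P_JGb|^2}{\Delta^2}.$$
Among all pairs $(B,J)$ with $N_i(b_i,J)\le2$ for every $i$, choose one minimizing
$$\Phi(B)+|J|+\sum_i\pi_iN_i(b_i,J).$$
The original matrix with $J=\emptyset$ gives a value at most $4k$. From now on $(B,J)$ denotes the minimizer, so $\Phi(B)+|J|\le4k$. The entries of $B$ have modulus at most $2^{1/t}\max r_i\le n^{3v}$.

**Claim.** $M(B)\le k^2/\log^2n$.

We first finish the proof using the Claim. The vectors $\xi$ supported on $\mathcal I$ with $Z\xi=P_JZ\xi$ form a space of dimension at least $n/2-n/8-4k\ge n/3$. On that space $Z$ has Hilbert–Schmidt norm at most $\sqrt{2n}\,\Delta$. Hence $\sigma_{\lfloor n/4\rfloor}(Z)\le5\Delta$. By Lemma 7 iii), $\sigma_{9k}(Z)\le1$. Then $\Phi(B)\ge9k/2$, a contradiction. ∎

**Proof of the Claim:** *The rows.* Set row $j$ of $B$ to zero and add $j$ to $J$. This increases $\Phi+|J|$ by at most $2$, and it decreases each $N_i$ by at least $(|b_{ji}|/r_i)^t$. Minimality and the constraints $N_i\le2$ therefore give
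$$\omega_j:=\sum_i\pi_i\Big(\frac{|b_{ji}|}{r_i}\Big)^t\le2,\qquad\sum_j\omega_j\le2k.\tag{7}$$

*The columns.* Fix $i$ with $b_i\ne0$. Then $z_i\ne0$, since otherwise replacing $b_i$ by $0$ would lower the functional. If $b_i$ is replaced by $b$, and $z=Gb$, the Sherman–Morrison formula shows that $\Phi$ becomes
$$\operatorname{tr}H_i^{-1}-\frac{\langle H_i^{-2}z,z\rangle}{1+\langle H_i^{-1}z,z\rangle}.$$
Let $\theta>0$ be the value of this fraction at $b_i$, and consider the quadratic form
$$f(b)=\theta^{-1}\langle H_i^{-2}z,z\rangle-\langle H_i^{-1}z,z\rangle.$$
By minimality, $f(b)\le1=f(b_i)$ whenever $N_i(b,J)=N_i(b_i,J)$.

Restrict to the coordinates in the support of $b_i$. There $N_i$ is smooth near $b_i$, and $0<\langle\nabla N_i,b_i\rangle\le2N_i\le4$. So $\nabla f=\mu\nabla N_i$ at $b_i$ for some $\mu$. Since $\langle\nabla f,b_i\rangle=2$, we have $\mu\ge1/2$.

The Hessian of $f-\mu N_i$ is nonpositive on the tangent hyperplane, so it is positive definite on no two-dimensional subspace. As a quadratic form in $x$ it is at least
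$$\frac{\mu t(1-t)}{r_i^t}\sum_j|b_{ji}|^{t-2}x_j^2-2\mathcal Q(x),\qquad\mathcal Q(x)=\langle H_i^{-1}Gx,Gx\rangle+\frac{\mu|Gx|^2}{\Delta^2}.$$
On a coordinate plane, $\mathcal Q(x)\le2\sum_j\mathcal Q(e_j)x_j^2$. Consequently every $j$ in the support, with at most one exception, satisfies
$$\mu t(1-t)r_i^{-t}|b_{ji}|^{t-2}\le4\mathcal Q(e_j)\le4h_j+36\mu n/\Delta^2.$$
Here $n/\Delta^2\le k$ and $t(1-t)\ge c/\log n$. Raising to the power $\gamma$, we find that these entries satisfy
$$1\le C\log n\,\Big(\frac{|b_{ji}|}{r_i}\Big)^tr_i^{2\gamma}\,k^\gamma\Big(1+\frac{h_j}k\Big).$$

*Counting.* Sum over all these entries and write $M=M(B)$. We get
$$M\le n+C\log n\cdot\Sigma\,k^{\gamma-1}\sum_j\omega_j\Big(1+\frac{h_j}k\Big).$$
By (7), $\sum_j\omega_jh_j$ is at most twice the sum of the $k$ largest $h_j$. Lemma 7 ii) and the hypothesis on $\Sigma$ give
$$M\le n+\frac{C(k^2+M\log n)}{\log^3n}.$$
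Since $\kappa>1/2$, the Claim follows. ∎

To apply Proposition 8 we need to describe the operators from $\ell_q^n$ into $X$. The proof of i) below uses Kalton's dyadic estimate for quasi-linear maps [Ka] and Nikishin's exhaustion argument.

**Lemma 9.** *Let $\|Y:\ell_q^n\to X\|\le1$.*

i) *We can write $Y=GA$ so that, after at most $k$ rows of $A$ are set to zero, every column has $\ell_t$-norm $\lesssim k^{1/s-v}$.*

ii) *There is a subspace $F_0$ with $\dim F_0\le n/10$ such that $\operatorname{dist}(Ye_i,F_0)\le Cn^{1/2+u-v}$ for all $i$.*

**Proof:** i) Choose a homogeneous map $\xi\mapsto a(\xi)$ with $Ga(\xi)=Y\xi$ and $\|a(\xi)\|_p\le\|\xi\|_s$. Let $A=(a_{ji})$ have columns $a(e_i)$. If $\xi$ and $\eta$ have disjoint supports, then $a(\xi+\eta)-a(\xi)-a(\eta)$ lies in $\ker G$. By Lemma 7 i), its Euclidean length is at most $Cn^{1/2-v}\|\xi+\eta\|_s$.

Split the coordinates of $\xi$ dyadically. Since $s\le1$, the $\ell_s$-norms of the pieces at each level add up to at most $\|\xi\|_s$. Hence
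$$|a(\xi)-A\xi|\le Cn^{1/2-v}\log n\,\|\xi\|_s,$$
and so $\|A:\ell_s^n\to\ell_p^{2n}\|\le\lambda:=C\log n$. Averaging over the signs of the coordinates of $\xi$ gives
$$\sum_j\max_i|\xi_ia_{ji}|^p\le2\lambda^p\|\xi\|_s^p.\tag{8}$$

Let $\tau=3^v\lambda k^{1/s-v}$. Take a maximal family of disjoint nonempty sets $E_l$, each with an index $i_l$ such that $|a_{ji_l}|\ge\tau|E_l|^{-1/s}$ for all $j\in E_l$. Let $\nu=\sum|E_l|$. Applying (8) with $\xi_i^s=\sum_{l:\,i_l=i}|E_l|$ gives $\nu\tau^p\le2\lambda^p\nu^{p/s}$. As $p\le s$, this forces $\nu<k$.

Set the rows in $\bigcup E_l$ to zero. By maximality, the $l$-th largest modulus of a remaining entry in any column is at most $\tau l^{-1/s}$. This proves i).

ii) Let $m=\lfloor n/10\rfloor$, and let $\sigma$ be the $m$-th largest singular value of $Y$. Let $F_0$ be spanned by the $m$ leading left singular vectors, and let $P$ be the orthogonal projection onto $F_0$. Since $n^{1/2-u}B_2^n\subseteq B_q^n$, the set $PB_X$ contains a ball of $F_0$ of radius $n^{1/2-u}\sigma$.

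By Carathéodory's theorem for $p$-convex hulls ([BBP], Theorem 1), each nonzero point of $PB_X$ lies in the $p$-convex hull of at most $m$ of the vectors $\pm Pg_j$. Therefore
$$\operatorname{vol}(PB_X)\le\binom{2n}m(3\sqrt n)^m\operatorname{vol}(B_p^m)\le(Cn^{1-v})^m\operatorname{vol}(B_2^m).$$
Hence $\sigma\le Cn^{1/2+u-v}$. Finally, $\operatorname{dist}(Ye_i,F_0)\le\sigma$. ∎

**Proof of Theorem 2, lower estimate:** Suppose that $\|Y:\ell_q^n\to X\|\le1$ and
$$\|Y^{-1}:X\to\ell_q^n\|=\rho=\delta\,n^vk^{-1/2}.$$
We must show that $\delta\gtrsim1$.

Let $w_i$ be the rows of $Y^{-1}$. By Lemma 7 i) and Hölder's inequality,
$$2n\rho^q\ge\sum_j\|Y^{-1}g_j\|_q^q=\sum_i\|G^Tw_i\|_q^q\ge cn\sum_i|w_i|^q.$$
Thus $S=\sum|w_i|^t$ satisfies $S^{1/t}\le Cn^{1/t-u}\rho$. Put $\lambda_i=\sqrt{S/k}\,|w_i|^{1-t/2}$. Let $A'$ be the matrix of Lemma 9 i) with the exceptional rows set to zero, and let $B=A'\operatorname{diag}(\lambda_i)$. We check the three conditions of Proposition 8.

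First, the inverse of $Y\operatorname{diag}(\lambda_i)$ has squared Hilbert–Schmidt norm $\sum|w_i|^2/\lambda_i^2=k$. Since $A-A'$ has rank at most $k$, we get $\Phi(B)\le2k$.

Second, we can take $r_i=\tau\lambda_i$ with $\tau\lesssim k^{1/s-v}$. Then
$$\sum_ir_i^{2\gamma}=(\tau S^{1/t})^{2\gamma}k^{-\gamma}.$$
By (5),
$$\tau S^{1/t}\lesssim\delta\,n^{v+1/s-u}\,k^{1/s-v-1/2}\le\delta\,k^{2/s-1}\le\delta\,k^{1/\gamma}.$$
Hence $\sum r_i^{2\gamma}\lesssim\delta^{2\gamma}k^{2-\gamma}$.

Third, at least $n/2$ indices satisfy $|w_i|^t\le2S/n$, and for them $\lambda_i\le C\rho\,n^{-u}\sqrt{n/k}$. Let $F$ be spanned by $F_0$ and the $g_j$ corresponding to the exceptional rows. Then $\dim F\le n/8$, and for those indices
$$\operatorname{dist}(Gb_i,F)\le C\lambda_in^{1/2+u-v}\le C\delta\,n/k.$$

If $\delta\le(\log n)^{-C}$ with $C$ large enough, these three estimates contradict Proposition 8. Therefore $d(X,\ell_q^n)\gtrsim n^{v-\kappa/2}=n^\alpha$. ∎

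**Remark.** Sections 3 and 4 remain valid for $p=1$, where the case $q=1$ recovers the exponent $2/3$. Since every normed space is $p$-normed, duality gives $R_p(\ell_\infty^n)\gtrsim n^{2/3}$ for all $p$. So Theorem 1 is false for $p>6/7$, and some restriction on $p$ is necessary.

We have not determined the exponent when $1/2<p<1$ and $q>2$. For the cube in this range, (1), (2), [FNY] and the arguments of Section 2 give
$$\max\{n^{1/p-1/2},\,n^{2/3}\}\lesssim R_p(\ell_\infty^n)\lesssim\min\{n^{1/p-1/3},\,n^{1/(2p)+1/2}\}.$$
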